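\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\GJS}{\mathrm{GJS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\bar{\imath}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Exact Asymptotics and Third-Order Optimal Tests\\ for Statistical Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
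\maketitle

\begin{abstract}
A test sequence of length $n$ is to be classified using two training sequences. We study the smallest type-I error probability that can be guaranteed for all pairs of distributions when the type-II error probability for a given pair is at most $\varepsilon$. Zhou, Tan and Motani determined this quantity for finite alphabets up to a polynomial factor. We determine it up to a factor $1+o(1)$, on any alphabet and for any pair that is neither equal nor mutually singular. In particular, the third-order term is $\frac12\log n$. On an alphabet of size $k$, we give a distribution-free test that attains this term, and we show that Gutman's test attains exactly $-\frac{k-3}{2}\log n$. The gain comes from the second training sequence: for most pairs, no statistic that ignores it improves on Gutman's. We also find the third-order term for multiple hypotheses with the rejection option, allowing ties among the closest hypotheses.
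\end{abstract}

\section{Introduction}

In binary classification, two unknown distributions $P_1$ and $P_2$ are each represented by a training sequence, and one must decide which of them produced a test sequence of length $n$. Following Gutman~\cite{gutman}, one requires the type-I error probability to be at most $e^{-n\lambda}$ whatever the distributions are. Let $\lambda^*$ be the largest exponent compatible with type-II error probability $\varepsilon$ at $(P_1,P_2)$. Zhou, Tan and Motani~\cite{ztm} found the terms of order $n$ and $\sqrt n$ in $n\lambda^*$, and showed that Gutman's test attains both.

Their remainder is $O(\log n)$, with a constant that grows with the alphabet size. The optimal error probability is therefore known only up to a power of $n$, and two tests whose error probabilities differ by such a power appear equally good. This paper resolves the remainder.

\subsection{Main Contributions}

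Our main result, Theorem~\ref{thm:main}, gives $n\lambda^*$ up to $o(1)$. The alphabet is any measurable space, and no moment, support or non-lattice condition is needed. The third-order term is $\frac12\log n$, as in simple hypothesis testing. The constant term is in general smaller than in simple hypothesis testing, because the least favorable null distribution moves by order $n^{-1/2}$ when $\varepsilon\ne\frac12$. The proof reduces the minimax problem over all null distributions to a Gaussian problem in at most two dimensions.

The definition of $\lambda^*$ allows the test to depend on $(P_1,P_2)$, so we next ask what can be done without this knowledge, on an alphabet of size $k$. We construct a single statistic that attains $\frac12\log n$ for every non-degenerate pair. Gutman's test attains $-\frac{k-3}2\log n$, so it is third-order optimal only for $k=2$ (Theorem~\ref{thm:univ}). Our statistic uses the second training sequence, and Theorem~\ref{thm:two} shows that this is necessary. Classification and two-sample testing, which agree to second order~\cite{ztm}, thus separate at third order for distribution-free tests.

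Finally, Theorem~\ref{thm:multi} gives the third-order term for multiple hypotheses with rejection. It also removes the unique-minimizer assumption of \cite[Theorem~5]{ztm}.

\subsection{Related Works}

For simple hypotheses, the term $\frac12\log n$ goes back to Strassen~\cite{strassen}; see \cite{ppv} for finite-sample bounds and \cite{moulin} for the constant term. In the present setting, the sharpest earlier expansion that we know of is that of \cite{ztm}. The second-order results of Harsha, Ravi and Koch~\cite{hrk} concern the dual regime, in which the type-I error probability is fixed.

Turner, Ly and Gr\"unwald~\cite{tlg} observed that the likelihood ratio against a mixture of $P_1$ and $P_2$ has bounded mean under every null distribution. We use this in~\eqref{eq:evar}. Ramdas~\cite{ramdas} attains the corresponding first-order rate universally on standard Borel spaces. In the non-lattice case, our Gaussian problem is a growth-optimality problem in the sense of \cite{safe}.

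The closest precedent for Theorem~\ref{thm:univ} is due to Boroumand and Guill\'en i F\`abregas~\cite{bg}. For a \emph{known} null distribution, they used a training sequence from the alternative to reduce the prefactor $n^{(k-3)/2}$ of Hoeffding's test to $n^{-1/2}$. We share their idea of subtracting a divergence to that sequence. Here the null distribution is unknown, and the bound must hold uniformly up to the boundary of the simplex. Theorem~\ref{thm:two} is in the spirit of Rissanen's lower bound for most parameters~\cite{rissanen}. Multivariate Berry--Esseen bounds have been used for second-order results in the related problems of outlier testing and sequence matching~\cite{zwh,matching}.

\subsection{Organization of the Rest of the Paper}

Section~\ref{sec:form} defines the problem. Sections~\ref{sec:binary} and~\ref{sec:multi} state the results for two and for several hypotheses. Section~\ref{sec:proofs} proves them, using four lemmas whose proofs are in the Appendix.

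\section{Problem Formulation and Existing Results}\label{sec:form}

\subsection{Notation}

Logarithms are natural, $Q[f]:=\int f\,\rmd Q$, and $\Phi$ and $\varphi$ are the standard Gaussian cdf and density. The type of $x^n$ is $\hat T_{x^n}$. Positive constants $c,C$ do not depend on $n$ and may change between occurrences, and $u\asymp v$ means $cv\le u\le Cv$. All estimates are for sufficiently large $n$. We fix $\alpha>0$ and $\varepsilon\in(0,1)$, and put
\[
N:=\lceil\alpha n\rceil,\quad m:=N+n,\quad z:=\Phi^{-1}(\varepsilon),\quad(\alpha_1,\alpha_2):=(\alpha,1),\quad(n_1,n_2):=(N,n).
\]

\subsection{Problem Formulation}

Let $\calX$ be a measurable space. We observe independent sequences $X_1^N\sim P_1^N$, $X_2^N\sim P_2^N$ and $Y^n$, where $Y^n\sim P_j^n$ under hypothesis $\rmH_j$. Write $\bbP_j$ and $\bbE_j$ for probability and expectation under $\rmH_j$. A test $\phi_n$ maps the observations to $\{\rmH_1,\rmH_2\}$. Its type-I and type-II error probabilities are $\beta_j(\phi_n|P_1,P_2):=\bbP_j\{\phi_n\ne\rmH_j\}$ for $j=1,2$. The fundamental limit $\lambda^*=\lambda^*(n,\alpha,\varepsilon|P_1,P_2)$ of \cite{ztm} is given by
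\begin{equation}\label{eq:def}
e^{-n\lambda^*}=\inf\Big\{\sup_{\tilde P_1,\tilde P_2}\beta_1(\phi_n|\tilde P_1,\tilde P_2):\ \beta_2(\phi_n|P_1,P_2)\le\varepsilon\Big\}.
\end{equation}

\subsection{Existing Results and Definitions}

Let $R:=(\alpha P_1+P_2)/(1+\alpha)$. Choose densities $f_i=\rmd P_i/\rmd R\ge0$ such that $\alpha f_1+f_2=1+\alpha$ everywhere. Put $\imath_i:=\log f_i$, $D_i:=D(P_i\|R)$ and $\bi_i:=\imath_i-D_i$. Since $f_i$ is bounded, $\imath_i$ has all moments under $P_i$. Define
\[
\GJS(P_1,P_2,\alpha):=\sum_i\alpha_iD_i,\qquad V:=\sum_i\alpha_iP_i[\bi_i^2],\qquad
\Lambda_n:=n\,\GJS(P_1,P_2,\alpha)+\sqrt{nV}z .
\]

\begin{theorem}[{\cite[Theorem~2]{ztm}}]\label{thm:ztm}
If $\calX$ is finite, then $n\lambda^*=\Lambda_n+O(\log n)$.
\end{theorem}

Note that $V=0$ if and only if $P_1=P_2$ or $P_1\perp P_2$. Indeed, if $V=0$, each $f_i$ takes only one nonzero value $R$-a.e. The relation $\alpha f_1+f_2=1+\alpha$ then forces $f_1f_2$ to be a.e.\ positive or a.e.\ zero. Equivalently, $V>0$ if and only if
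\[
0<\GJS(P_1,P_2,\alpha)<\lambda_{\max}:=(1+\alpha)\log(1+\alpha)-\alpha\log\alpha .
\]

The log-likelihood ratio of $P_1^N\times P_2^n$ against $R^m$ is
\[
L:=\sum_{l\le N}\imath_1(X_{1,l})+\sum_{l\le n}\imath_2(Y_l).
\]
For any distribution $Q$, let $q_i:=Q[f_i]$ and $\delta:=q_1-1$, so that $q_2=1-\alpha\delta$. The function $\alpha\log(1+\delta)+\log(1-\alpha\delta)$ is strongly concave, with maximum $0$ at $\delta=0$. Hence (cf.~\cite{tlg})
\begin{equation}\label{eq:evar}
Q^m[e^L]=q_1^Nq_2^n\le Ce^{-cn\delta^2}.
\end{equation}

\section{Binary Classification}\label{sec:binary}

\subsection{Definitions and Motivation}

Assume $V>0$. The third-order term and the constant depend on how $L$ responds when the null distribution moves away from $R$. This response is governed by two bounded functions with $R$-mean zero,
\[
g:=\frac{\alpha f_1\bi_1+f_2\bi_2}{(1+\alpha)\sqrt V},\qquad h:=\sqrt{\frac{\alpha}{1+\alpha}}\,(f_1-1),
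\]
where $0\log0=0$. Define
\begin{equation}\label{eq:tn}
\rho:=(1+\alpha)R[g^2],\qquad \kappa:=\sum_i\alpha_iP_i[\bi_i^3],\qquad
t_n:=ND_1+nD_2+\sqrt{nV}z+\frac{\kappa}{6V}(z^2-1).
\end{equation}
Then $t_n=\Lambda_n+O(1)$, and $0\le\rho\le1$ by the Cauchy--Schwarz inequality.

The \emph{span} $d$ is the largest positive number for which there are $o_1,o_2$ with $\imath_i\in o_i+d\bbZ$ $P_i$-a.s.\ for both $i$. In this lattice case, let $\ell_n$ be the largest point of $No_1+no_2+d\bbZ$ not exceeding $t_n$, and let $[u]$ be the point of $d\bbZ$ nearest to $u$, with ties rounded up. If there is no such number, put $d:=0$, $\ell_n:=t_n$ and $[u]:=u$. In both cases let
\[
s_n:=t_n-\ell_n\in[0,d],\qquad \chi(s):=\int_s^\infty e^{-[u]}\,\rmd u .
\]

Give the linear span of $g$ and $h$ the inner product $(1+\alpha)R[ff']$. Let $\be=(e_1,\dots,e_r)$, $r\in\{1,2\}$, be an orthonormal basis, and write $g=\gamma\cdot\be$ and $h=\eta\cdot\be$. Then $|\gamma|^2=\rho$, and $A:=\gamma\gamma^\top+\eta\eta^\top$ is positive definite. The matrix $\Sigma:=I-A$ is positive semidefinite by~\eqref{eq:cov} below. With $T\sim\mathcal N(z\gamma,\Sigma)$ and $J_\theta(v):=e^{\theta\cdot v-|\theta|^2/2}$, define
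\begin{equation}\label{eq:Gamma}
\Gamma(s):=\inf_{\tau:\,\bbE\tau(T)\le s}\ \sup_{\theta\in\bbR^r}\bbE\big[J_\theta(T)\chi(\tau(T))\big],\qquad
\Omega(s):=\frac{\rho z^2}2-s-\log\Gamma(s).
\end{equation}
The infimum is over measurable $\tau:\bbR^r\to\bbR$ with $\tau(T)$ integrable. Here $\theta$ represents a null distribution near $R$, and $\tau$ represents a data-dependent threshold for $L$.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
For any measurable space $\calX$ and any pair $(P_1,P_2)$ with $V>0$,
\begin{equation}\label{eq:main}
n\lambda^*=ND_1+nD_2+\sqrt{nV}z+\frac12\log(2\pi nV)+\frac{\kappa}{6V}(z^2-1)+\frac{1-\rho}2z^2+\Omega(s_n)+o(1).
\end{equation}
The function $\Omega$ is continuous and $|\Omega|\le d^2/8$. In particular, $\Omega=0$ in the non-lattice case, and in all cases
\[
\lambda^*=\GJS(P_1,P_2,\alpha)+\sqrt{\frac Vn}\,\Phi^{-1}(\varepsilon)+\frac{\log n}{2n}+O\Big(\frac1n\Big).
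\]
\end{theorem}

The proof is in Section~\ref{pf:main}. We make three remarks.

First, when $d=0$, the expansion for testing the simple null $R^m$ against $P_1^N\times P_2^n$ is \eqref{eq:main} with $\rho$ replaced by $0$ (cf.~\cite{strassen,moulin}). Guarding against all null distributions therefore multiplies the optimal error probability asymptotically by $e^{\rho z^2/2}$. This is at most $e^{z^2/2}$, however large the alphabet is.

Second, the optimal test in the proof does not use $X_2^N$, and the converse allows randomization. So \eqref{eq:main} also holds for randomized tests and for the two-sample problem of \cite[Corollary~3]{ztm}.

Third, the assumption $V>0$ is necessary. If $V=0$, then $L=ND_1+nD_2$ $\bbP_2$-a.s. Applying \eqref{eq:evar} to the test with this threshold, and taking $\tilde P_1=R$ for the converse, gives $n\lambda^*=n\,\GJS(P_1,P_2,\alpha)+O(1)$.

\subsection{Analysis of Distribution-Free Tests}

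Now let $\calX$ be finite, with $k:=|\calX|\ge2$. A \emph{statistic} $Z$ is a real function of the observations. Define $\lambda_n(Z|P_1,P_2)$ as in \eqref{eq:def}, but using only the tests that declare $\rmH_2$ if and only if $Z\ge t$, for some $t\in\bbR$. Let $a_x$ and $b_x$ count the occurrences of $x$ in $X_1^N$ and $Y^n$, and put
\begin{equation}\label{eq:S}
G_i:=n\,\GJS\big(\hat T_{X_i^N},\hat T_{Y^n},N/n\big),\qquad
S:=G_1-G_2-\sum_{x:\,a_x>0}\log\Big(1+\frac{b_x}{a_x}\Big).
\end{equation}
Gutman's test uses $G_1$.\footnote{Using $\alpha$ in place of $N/n$ changes $G_1$ by a bounded amount, which affects none of the estimates below.} The difference $G_1-G_2$ is the generalized log-likelihood ratio between the two hypotheses. The last term of $S$ controls null distributions near the boundary of the simplex.

\begin{theorem}\label{thm:univ}
For every pair $(P_1,P_2)$ with $V>0$,
\begin{align}
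n\lambda_n(S|P_1,P_2)&=\Lambda_n+\frac12\log n+O(1),\label{eq:univS}\\
n\lambda_n(G_1|P_1,P_2)&=\Lambda_n-\frac{k-3}2\log n+O(1).\label{eq:univG}
\end{align}
\end{theorem}

At the same type-II error probability, the maximal type-I error probability of Gutman's test thus exceeds the optimum by a factor of order $n^{(k-2)/2}$. For $S$ the factor is bounded. Calibrating $S$ needs no knowledge of the distributions: by Lemma~\ref{lem:I}, the threshold $n\lambda-\frac12\log n+C(k,\alpha,\lambda)$ guarantees any exponent $\lambda\in(0,\lambda_{\max})$.

Without $X_2^N$, the loss in \eqref{eq:univG} is unavoidable for most pairs. Let $\vol$ denote the $(2k-2)$-dimensional Lebesgue measure on pairs of distributions.

\begin{theorem}\label{thm:two}
Let $\calK$ be a compact set of pairs of distinct, strictly positive distributions. There are $C$ and $n_0$ such that, for all $n\ge n_0$, all $u\ge0$ and every statistic $Z$ depending only on $(X_1^N,Y^n)$,
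\[
\vol\Big\{(P_1,P_2)\in\calK:\ n\lambda_n(Z|P_1,P_2)>\Lambda_n-\frac{k-3}2\log n+u\Big\}\le Ce^{-u}.
\]
\end{theorem}

In this sense Gutman's test is third-order optimal for distribution-free two-sample testing. The two theorems are proved in Sections~\ref{pf:univ} and~\ref{pf:two}. We do not determine the best constant term attainable by a distribution-free statistic.

\section{Classification of Multiple Hypotheses with the Rejection Option}\label{sec:multi}

\subsection{Problem Formulation}

Let $\calX$ be finite. There are now $M$ training sequences $X_i^N\sim P_i^N$, and $Y^n\sim P_j^n$ under $\rmH_j$. A test either declares one of $\rmH_1,\dots,\rmH_M$ or rejects. Fix $\mathbf P=(P_1,\dots,P_M)$ and $\varepsilon_1,\dots,\varepsilon_M\in(0,1)$. As in \cite{ztm}, let $\lambda_M^*$ be the supremum of those $\lambda$ for which some test has the following two properties under each $\rmH_j$:
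\begin{itemize}
\item for every tuple of distributions, it declares a wrong hypothesis with probability at most $e^{-n\lambda}$;
\item for the tuple $\mathbf P$, it rejects with probability at most $\varepsilon_j$.
\end{itemize}

\subsection{Main Result}

Let $\bar\lambda:=\min_{i\ne j}\GJS(P_i,P_j,\alpha)$ and $\calI_j:=\{i\ne j:\GJS(P_i,P_j,\alpha)=\bar\lambda\}$. Write $\imath_1^{ij},\imath_2^{ij}$ for the functions $\imath_1,\imath_2$ of the pair $(P_i,P_j)$. When $\calI_j\ne\emptyset$, let $(W_{ij})_{i\in\calI_j}$ be a centered Gaussian vector with
\[
\Cov(W_{ij},W_{i'j})=\alpha\one\{i=i'\}\Var_{P_i}[\imath_1^{ij}]+\Cov_{P_j}(\imath_2^{ij},\imath_2^{i'j}),
\]
and let $r_j$ be the $\varepsilon_j$-quantile of $\min_{i\in\calI_j}W_{ij}$. Let $S_{ij}$ be the statistic \eqref{eq:S} with $(X_i^N,X_j^N)$ in place of $(X_1^N,X_2^N)$.

\begin{theorem}\label{thm:multi}
If $0<\bar\lambda<\lambda_{\max}$, then
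\[
n\lambda_M^*=n\bar\lambda+\sqrt n\min_{j:\,\calI_j\neq\emptyset}r_j+\frac12\log n+O(1).
\]
For a suitable $t>0$, this is attained by the test that declares $\rmH_j$ if $\min_{i\ne j}S_{ij}\ge t$ and rejects if there is no such $j$.
\end{theorem}

The assumption says that the distributions are distinct and that some two of them have overlapping supports. If $\calI_j=\{i\}$, then $r_j=\sqrt V\Phi^{-1}(\varepsilon_j)$, with $V$ evaluated at $(P_i,P_j)$, in agreement with \cite{ztm}. The proof is in Section~\ref{pf:multi}.

\section{Proof of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

\subsubsection{Preliminaries}

Exponential tilting of a Gaussian vector gives, for $F\ge0$,
\begin{equation}\label{eq:tilt}
\bbE[J_\theta(T)F(T)]=e^{z\gamma\cdot\theta-\theta^\top A\theta/2}\,\bbE F(T+\Sigma\theta).
\end{equation}

\begin{lemma}\label{lem:G}
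The function $\Gamma$ is positive and continuous, and $|\Omega|\le d^2/8$. The infimum in \eqref{eq:Gamma} is unchanged if $\tau$ is required to be bounded and continuous with $\bbE\tau(T)<s$.
\end{lemma}

Let $U$ be uniform on $(-\frac12,\frac12)$ and independent of the observations. Put
\[
K_n:=L-\ell_n+dU,\qquad T_n:=\frac1{\sqrt n}\Big(\sum_{l\le N}\be(X_{1,l})+\sum_{l\le n}\be(Y_l)\Big).
\]
These depend on an observation $x$ only through $f_1(x)$. In the next lemma and in the achievability proof, we therefore identify $x$ with $f_1(x)\in[0,1+1/\alpha]$. Let $\calS$ be the support of $R$ in this interval. By continuity, $g=\gamma\cdot\be$ and $h=\eta\cdot\be$ hold everywhere on $\calS$.

If $d>0$, then $\calS$ is finite, because at each point one of $\imath_1,\imath_2$ lies in a fixed interval $[0,C]$. In that case $\imath_i\in o_i+d\bbZ$ at every point of $\calS$ where $f_i>0$. Thus, for every $d\ge0$, we have $L=\ell_n+[K_n]$ whenever the observations lie in $\calS$ and $L$ is finite.

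For a distribution $Q$ on $\calS$ with $q_1q_2>0$, let $\rmd Q_i:=f_i\,\rmd Q/q_i$. Write $\bbE^Q$ for expectation when $(X_1^N,Y^n)\sim Q_1^N\times Q_2^n$. Note that $\bbE^R=\bbE_2$.

\begin{lemma}\label{lem:L}
Let $Q=Q^{(n)}$ be distributions on $\calS$ that converge weakly to $R$, and let $y_n:=(\ell_n-\bbE^QL)/\sqrt{nV}$. The following statements hold, also along subsequences.
\begin{enumerate}
\item[(a)] $\sqrt{nV}\,\bbE^Q[(1+K_n^2)^{-1}]\le C\varphi(y_n)+o(1)$.
\item[(b)] Suppose $y_n\to y\in\bbR$ and $\bbE^QT_n\to v_0$, and let $T'\sim\mathcal N(v_0+y\gamma,\Sigma)$. Then
\[
\sqrt{nV}\,\bbE^QF(K_n,T_n)\to\varphi(y)\int\bbE F(u,T')\,\rmd u
\]
for every measurable $F$ with $|F(u,v)|\le C/(1+u^2)$ that is continuous almost everywhere for the product of Lebesgue measure and the law of $T'$.
\item[(c)] If $s_n\to s$, then $\bbP_2\{K_n<s\}=\varepsilon+o(n^{-1/2})$.
\end{enumerate}
\end{lemma}

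For $Q=R$, part (b) applies with $y=z$ and $v_0=0$, so that $T'$ has the law of $T$.

Put $\Upsilon_n:=\sqrt{nV}e^{\ell_n}/\varphi(z)$. Equation \eqref{eq:main} says that $\Upsilon_ne^{-n\lambda^*}/\Gamma(s_n)\to1$. Since $s_n$ is bounded and $\Gamma$ is continuous, it suffices to work along a subsequence with $s_n\to s$ and to prove that $\Upsilon_ne^{-n\lambda^*}\to\Gamma(s)$.

\subsubsection{Achievability Proof}

Fix a bounded continuous $\tau$ with $\bbE\tau(T)<s$. Let $\mathcal G$ be the event that all entries of $X_1^N$ and $Y^n$ lie in $\calS$, and that their empirical cdfs are uniformly within $n^{-1/3}$ of the cdfs of $P_1$ and $P_2$ respectively. Declare $\rmH_2$ if and only if
\[
\mathcal G\text{ occurs}\quad\text{and}\quad K_n\ge\tau(T_n).
\]
We use the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality~\cite{massart}: an empirical cdf of $n$ samples deviates from the true cdf by more than $x$ with probability at most $2e^{-2nx^2}$. It gives $\bbP_2(\mathcal G^{\mathrm c})\le Ce^{-cn^{1/3}}$. Apply Lemma~\ref{lem:L}(c), and Lemma~\ref{lem:L}(b) with $F(u,v)=\one\{u<\tau(v)\}-\one\{u<s\}$. The type-II error probability is
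\begin{equation}\label{eq:slack}
\varepsilon+\frac{\varphi(z)}{\sqrt{nV}}\big(\bbE\tau(T)-s+o(1)\big)\le\varepsilon-\frac c{\sqrt n}.
\end{equation}

Let $\beta(Q)$ be the type-I error probability when $\tilde P_1=Q$. Conditioning $Q$ on $\calS$ can only increase it, so we take $Q$ on $\calS$. If $q_1q_2=0$, then $\beta(Q)=0$. Otherwise a change of measure gives
\begin{equation}\label{eq:com}
\Upsilon_n\beta(Q)=q_1^Nq_2^n\,\frac{\sqrt{nV}}{\varphi(z)}\,\bbE^Q[F(K_n,T_n)\one_{\mathcal G}],\qquad F(u,v):=e^{-[u]}\one\{u\ge\tau(v)\}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\limsup_n\,\sup_Q\Upsilon_n\beta(Q)\le\sup_\theta\bbE[J_\theta(T)\chi(\tau(T))].
\end{equation}
Choose a subsequence and distributions $Q=Q^{(n)}$ along which $\Upsilon_n\beta(Q)$ tends to the left side, which we may assume is positive. Since $F$ is bounded, \eqref{eq:evar} forces $\delta\to0$. The DKW inequality likewise forces the cdf of $Q_i$ to be within $2n^{-1/3}$ of that of $P_i$ for all large $n$. Hence $Q=(\alpha q_1Q_1+q_2Q_2)/(1+\alpha)$ converges weakly to $R$, and Lemma~\ref{lem:L} applies. We now drop $\one_{\mathcal G}$ from \eqref{eq:com}.

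Put $\theta_n:=\sqrt n(1+\alpha)Q[\be]$. The definitions of $h$ and $g$ give
\begin{equation}\label{eq:coord}
\eta\cdot\theta_n=\sqrt{n\alpha(1+\alpha)}\,\delta,\qquad
\gamma\cdot\theta_n=\sqrt{n/V}\sum_i\alpha_iQ[f_i\bi_i].
\end{equation}
We have $\bbE^QL=ND_1+nD_2+\sum_i(n_i/q_i)Q[f_i\bi_i]$, where $n_i/q_i=n\alpha_i+O(1+n|\delta|)$ and $Q[f_i\bi_i]\to0$. Therefore
\begin{equation}\label{eq:yn}
y_n=z-\gamma\cdot\theta_n+o(1+|\theta_n|).
\end{equation}

Suppose that $|\theta_n|\to\infty$ along a subsequence. The vectors $\gamma$ and $\eta$ span $\bbR^r$. So by \eqref{eq:coord} and \eqref{eq:yn}, along a further subsequence either $n\delta^2\to\infty$ or $|y_n|\to\infty$. In both cases \eqref{eq:evar} and Lemma~\ref{lem:L}(a) give $\Upsilon_n\beta(Q)\to0$, a contradiction.

We may thus assume that $\theta_n\to\theta$. Then $q_1^Nq_2^n\to e^{-(\eta\cdot\theta)^2/2}$ and $y_n\to z-\gamma\cdot\theta$. Moreover, $\theta_n=\sqrt n\sum_i\alpha_iq_iQ_i[\be]$ and
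\begin{equation}\label{eq:Pe}
\eta=\sqrt{\alpha(1+\alpha)}\,P_1[\be],\qquad P_2[\be]=-\alpha P_1[\be].
\end{equation}
It follows that
\[
\bbE^QT_n=\theta_n-\sqrt n\,\alpha\delta\big(Q_1[\be]-Q_2[\be]\big)+o(1)\to\theta-(\eta\cdot\theta)\eta .
\]
The vector $T'$ of Lemma~\ref{lem:L}(b) therefore has mean $z\gamma+\Sigma\theta$. Hence
\[
\lim_n\Upsilon_n\beta(Q)\le e^{-(\eta\cdot\theta)^2/2}\,\frac{\varphi(z-\gamma\cdot\theta)}{\varphi(z)}\,\bbE\chi(\tau(T+\Sigma\theta))=\bbE[J_\theta(T)\chi(\tau(T))],
\]
where the equality is \eqref{eq:tilt}. This proves \eqref{eq:claim}.

If $d=0$, the test is deterministic. If $d>0$, it declares $\rmH_2$ with a probability $p$ that depends only on the two types over the finite set $\calS$. On a product of type classes with $B$ elements, declare $\rmH_2$ instead on a fixed set of $\lfloor pB\rfloor$ elements. No type-I error probability increases. There are polynomially many such classes, and each element has exponentially small $\bbP_2$-probability because $V>0$. So the slack in \eqref{eq:slack} absorbs the increase in the type-II error probability.

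Optimizing over $\tau$ with Lemma~\ref{lem:G} gives $\limsup_n\Upsilon_ne^{-n\lambda^*}\le\Gamma(s)$.

\subsubsection{Converse Proof}

Consider tests with type-II error probability at most $\varepsilon$ and maximal type-I error probability $\bar\beta_n$. Suppose that $\Upsilon_n\bar\beta_n\to\beta<\infty$ along a subsequence. We must show that $\beta\ge\Gamma(s)$.

Fix $\tilde P_2=P_2$, and let $p_n$ be the conditional probability of declaring $\rmH_2$ given $(X_1^N,Y^n)$. Define a measure on $\bbR\times\bbR^r$ by
\[
\nu_n(E):=\frac{\sqrt{nV}}{\varphi(z)}\,\bbE_2\big[p_n\one\{(K_n,T_n)\in E\}\big].
\]
Let $\bar\nu_n\ge\nu_n$ be the same measure with $p_n$ replaced by $1$, and let $\bar\nu$ be the product of Lebesgue measure and the law of $T$. By Lemma~\ref{lem:L}(b), $\bar\nu_n/(1+u^2)\to\bar\nu/(1+u^2)$ weakly. Along a further subsequence, therefore, $\nu_n/(1+u^2)\to p\,\bar\nu/(1+u^2)$ weakly, for some measurable $p(u,v)\in[0,1]$.

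For fixed $\theta$ and large $n$, $\rmd Q_\theta:=(1+\theta\cdot\be/\sqrt n)\,\rmd R$ is a distribution, and
\begin{equation}\label{eq:low}
\bar\beta_n\ge Q_\theta^m[p_n]\ge\bbE_2\Big[p_ne^{-L}\frac{\rmd Q_\theta^m}{\rmd R^m}\Big].
\end{equation}
Expand the logarithm of the last factor to second order, and apply Hoeffding's inequality to the sum of the terms $(\theta\cdot\be)^2$. Outside an event of $\bbP_2$-probability $O(e^{-cn^{1/3}})$, the factor equals $J_\theta(T_n)(1+O(n^{-1/3}))$. Insert a compactly supported continuous cutoff in $(K_n,T_n)$, let $n\to\infty$, and then remove the cutoff. This gives
\begin{equation}\label{eq:limI}
\beta\ge\bbE\Big[J_\theta(T)\int e^{-[u]}p(u,T)\,\rmd u\Big]\qquad\text{for every }\theta.
\end{equation}

Next, $\bbE_2p_n\ge1-\varepsilon=\bbP_2\{K_n\ge s\}+o(n^{-1/2})$. Since $p_n\le1$, for each $B>s$ we get
\[
\bar\nu_n\{s\le u\le B\}-\nu_n\{|u|\le B\}\le\nu_n\{u<-B\}+o(1)\le\beta e^{d-B}+o(1).
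\]
The last step uses $\int e^{-[u]}\rmd\nu_n\le\Upsilon_n\bar\beta_n$, which is \eqref{eq:low} with $\theta=0$. In the limit,
\[
\bbE\int_{-B}^B\big(\one\{u\ge s\}-p(u,T)\big)\rmd u\le\beta e^{d-B}.
\]
Also $\bbE\int_{-\infty}^sp(u,T)\,\rmd u<\infty$ by \eqref{eq:limI}. Letting $B\to\infty$, we conclude that
\[
\tau(v):=s+\int\big(\one\{u\ge s\}-p(u,v)\big)\rmd u
\]
is integrable under the law of $T$, with $\bbE\tau(T)\le s$.

For almost every $v$, the function $u\mapsto p(u,v)-\one\{u\ge\tau(v)\}$ has integral zero. It is nonnegative to the left of $\tau(v)$ and nonpositive to the right. As $e^{-[u]}$ is non-increasing, $\int e^{-[u]}p(u,v)\,\rmd u\ge\chi(\tau(v))$. Substituting in \eqref{eq:limI} gives $\beta\ge\Gamma(s)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:univ}}\label{pf:univ}

We need one estimate for each type of error.

\begin{lemma}\label{lem:I}
Let $0<\lambda_0\le\lambda_1<\lambda_{\max}$. Uniformly for $t\in[n\lambda_0,n\lambda_1]$,
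\[
\sup\bbP_1\{G_1\ge t\}\asymp n^{(k-3)/2}e^{-t},\qquad \sup\bbP_1\{S\ge t\}\le Cn^{-1/2}e^{-t},
\]
where the suprema are over all pairs of generating distributions.
\end{lemma}

\begin{lemma}\label{lem:II}
Let $V>0$ and $Z\in\{G_1,S\}$. For all $t$,
\[
\bbP_2\big\{\one\{Z\ge t\}\ne\one\{L\ge t\}\big\}\le C/\sqrt n .
\]
The constant is uniform on compact sets of pairs of distinct, strictly positive distributions.
\end{lemma}

Combine Lemma~\ref{lem:II} with the Berry--Esseen theorem for $L$. There is $C_0$, uniform on the same compact sets, such that for $Z\in\{G_1,S\}$,
\begin{equation}\label{eq:quant}
\bbP_2\{Z<\Lambda_n-C_0\}\le\varepsilon,\qquad\bbP_2\{Z<\Lambda_n+C_0\}\ge\varepsilon+n^{-1/2}.
\end{equation}
For achievability in \eqref{eq:univS} and \eqref{eq:univG}, take $t=\Lambda_n-C_0$ in Lemma~\ref{lem:I}. The converse in \eqref{eq:univS} follows from Theorem~\ref{thm:main}. For the converse in \eqref{eq:univG}, every admissible threshold is below $\Lambda_n+C_0$ by \eqref{eq:quant}, and the lower bound of Lemma~\ref{lem:I} applies at this value. \hfill$\square$

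\subsection{Proof of Theorem \ref{thm:two}}\label{pf:two}

Write $P=(P_1,P_2)$. Divide $\calK$ into the $O(n)$ nonempty shells $\calK_j:=\{P\in\calK:j\le\Lambda_n<j+1\}$, and let $\mathcal B_j$ be the part of $\calK_j$ that belongs to the set in the theorem.

The regions $\{Z\ge t\}$ are nested and finite in number. Let $\mathcal R_j$ be the largest of them whose maximal type-I error probability is at most $n^{(k-3)/2}e^{-j-u}$. For $P\in\mathcal B_j$ we have $\bbP_2(\mathcal R_j)\ge1-\varepsilon$. By \eqref{eq:quant},
\begin{equation}\label{eq:excess}
\bbP_2(\mathcal R_j')\ge n^{-1/2},\qquad\text{where }\mathcal R_j':=\mathcal R_j\cap\{G_1<j+1+C_0\}.
\end{equation}

Let $\omega=(x^N,y^n)$ have the pair of types $\hat P$ and the pooled type $\hat R$. By Pinsker's inequality,
\[
P_1^N(x^N)P_2^n(y^n)\le\hat R^m(\omega)\,e^{G_1(\omega)}\,e^{-cn|P-\hat P|^2}.
\]
The Krichevsky--Trofimov bound~\cite{kt} states that $\hat R^m(\omega)\le Cm^{(k-1)/2}\int Q^m(\omega)\,\pi(\rmd Q)$ for every $\omega$, where $\pi$ is the Dirichlet$(\frac12,\dots,\frac12)$ law. Consequently
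\[
\sum_{\omega\in\mathcal R_j'}\hat R^m(\omega)e^{G_1(\omega)}\le Cn^{k-2}e^{-u}.
\]

Use the first $k-1$ probabilities of each distribution as coordinates. The partial derivatives of $\GJS$ are then $\alpha_i(\imath_i(x)-\imath_i(k))$, and they do not all vanish when $V>0$. So $\calK$ is covered by finitely many boxes, on each of which one partial derivative of $\Lambda_n/n$ is bounded away from zero. Within such a box, a line in that direction meets $\calK_j$ in length $O(1/n)$. Integrating over the other $2k-3$ coordinates gives, uniformly in $\hat P$ and $j$,
\[
\int_{\calK_j}e^{-cn|P-\hat P|^2}\,\rmd P\le Cn^{-1}n^{-(2k-3)/2}.
\]
Now integrate \eqref{eq:excess} over $\mathcal B_j$. The last three displays give $n^{-1/2}\vol(\mathcal B_j)\le Cn^{-3/2}e^{-u}$. Summing over the $O(n)$ shells completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:multi}}\label{pf:multi}

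\subsubsection{Preliminaries}

For $i\in\calI_j$, let $L_{ij}$ be the statistic $L$ of the pair $(P_i,P_j)$, evaluated at $(X_i^N,Y^n)$. Each such pair has $V>0$. Let $F_j(x):=\Pr\{\min_{i\in\calI_j}W_{ij}\ge x\}$.

Bentkus's theorem~\cite{bentkus} concerns independent centered vectors whose sum has identity covariance. It states that the Gaussian approximation error on any convex set is at most a dimension-dependent constant times the sum of the third absolute moments. We apply it, after standardizing, on the range of the covariance matrix of $(L_{ij})_{i\in\calI_j}$. This range does not depend on $n$. Rounding $\alpha n$ to $N$ costs $O(n^{-1/2})$, so uniformly in $x$,
\begin{equation}\label{eq:mBE}
\bbP_j\Big\{\min_{i\in\calI_j}L_{ij}\ge n\bar\lambda+\sqrt n\,x\Big\}=F_j(x)+O(n^{-1/2}).
\end{equation}
The function $F_j$ is continuous and decreases from $1$ to $0$. It is log-concave, because Gaussian measures are log-concave. Hence $F_j(x)=1-\varepsilon_j$ has the unique solution $r_j$, and
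\begin{equation}\label{eq:slope}
|F_j(x)-(1-\varepsilon_j)|\ge c|x-r_j|\qquad\text{for $x$ near $r_j$.}
\end{equation}

\subsubsection{Achievability Proof}

Take $t=n\bar\lambda+\sqrt n\min_jr_j-C_1$. Since $S_{ij}\ge t>0$ implies $G_i>G_j$, at most one hypothesis qualifies. An error under $\rmH_i$ requires $S_{ij}\ge t$ for some $j\ne i$. By Lemma~\ref{lem:I}, this has probability at most $Cn^{-1/2}e^{-t}$ for every tuple.

A rejection under $\rmH_j$ requires $S_{ij}<t$ for some $i\ne j$. The ratio $S_{ij}/n$ is within $O(\log n/n)$ of a continuous function of the types, whose value at the true distributions is $\GJS(P_i,P_j,\alpha)$. So each $i\notin\calI_j$ contributes an exponentially small probability. For $i\in\calI_j$, Lemma~\ref{lem:II} replaces $S_{ij}$ by $L_{ij}$ at a cost of $O(n^{-1/2})$. By \eqref{eq:mBE} and \eqref{eq:slope}, the rejection probability is at most $\varepsilon_j$ if $C_1$ is large enough.

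\subsubsection{Converse Proof}

Let a test attain $\lambda$. We may assume $e^{-n\lambda}\le n^{-1/2}$. Put $t=n\lambda-\frac12\log n$, and fix $j$ with $\calI_j\ne\emptyset$. For $i\in\calI_j$, apply the error constraint under $\rmH_i$ to the tuple in which $P_i$ is replaced by $(\alpha P_i+P_j)/(1+\alpha)$. A change of measure gives
\[
\bbP_j\{\rmH_j\text{ is declared},\ L_{ij}<t\}\le e^{t-n\lambda}=n^{-1/2}.
\]
Under $\bbP_j$, the test declares $\rmH_j$ with probability at least $1-\varepsilon_j-e^{-n\lambda}$. Therefore $\bbP_j\{\min_{i\in\calI_j}L_{ij}\ge t\}\ge1-\varepsilon_j-Mn^{-1/2}$. By \eqref{eq:mBE} and \eqref{eq:slope}, $t\le n\bar\lambda+\sqrt n\,r_j+O(1)$. \hfill$\square$

\appendix

\subsection{Proof of Lemma \ref{lem:G}}

First replace $\chi(x)$ by $e^{-x}$ in \eqref{eq:Gamma}. Jensen's inequality at $\theta=z\gamma$ shows that the value is at least $e^{\rho z^2/2-s}$. For $\tau(v)=s+z\gamma\cdot(v-z\gamma)$, direct calculation gives
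\[
\bbE\big[J_\theta(T)e^{-\tau(T)}\big]=\exp\Big(\frac{\rho z^2}2-s-\frac12(\theta-z\gamma)^\top A(\theta-z\gamma)\Big).
\]
So the value is exactly $e^{\rho z^2/2-s}$, and $\Omega=0$ when $d=0$.

For $d>0$, $\chi$ is the piecewise linear interpolant of $c_de^{-x}$ at the points of $d(\bbZ+\frac12)$, where $c_d=(d/2)/\sinh(d/2)\in[e^{-d^2/24},1]$. By convexity and Hoeffding's lemma, the ratio of the interpolant to $c_de^{-x}$ lies in $[1,e^{d^2/8}]$. Hence $|x+\log\chi(x)|\le d^2/8$, which gives $|\Omega|\le d^2/8$. It also follows that $\log\chi$ is Lipschitz. Adding constants to $\tau$ then shows that $\log\Gamma$ is Lipschitz.

Since $A$ is positive definite, for some $a>1$ the quantity
\[
\bbE J_\theta(T)^a=\exp\Big(az\gamma\cdot\theta-\frac a2\theta^\top(I-a\Sigma)\theta\Big)
\]
is bounded in $\theta$. Given an admissible $\tau$, replace it by $\max(\tau,-B)$. This does not increase $\chi(\tau)$, and it changes the mean by $o(1)$ as $B\to\infty$. Next approximate it in $L^1$ by bounded continuous functions that are at least $-B$. The corresponding values of $\chi$ converge boundedly in probability, so by H\"older's inequality the objective converges uniformly in $\theta$. Finally, subtract a small constant to make the mean less than $s$. \hfill$\square$

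\subsection{Proof of Lemma \ref{lem:L}}

We use the Fourier method of Stone~\cite{stone}. If $F$ is continuous and has polynomial growth, then $f_iF(\imath_i,\be)$ extends continuously to $\calS$. So the law of $(\imath_i,\be)$ under $Q_i$ converges, with all moments, to its law under $P_i$. By \eqref{eq:Pe} and the definition of $g$,
\begin{equation}\label{eq:cov}
\Cov^Q\Big(\frac{K_n}{\sqrt{nV}},T_n\Big)\to\begin{pmatrix}1&\gamma^\top\\ \gamma&I-\eta\eta^\top\end{pmatrix},
\end{equation}
where the left side is the joint covariance matrix. The Schur complement of the first entry is $\Sigma$.

Fix $\xi\in\bbR^r$, put $T_n^0:=T_n-\bbE^QT_n$, and let
\[
\Psi_n(\omega):=\bbE^Q\exp\big(\rmi\omega(K_n-\bbE^QK_n)+\rmi\xi\cdot T_n^0\big).
\]
We claim that, for all small $\omega_0>0$ and every fixed $B$,
\begin{equation}\label{eq:cf}
|\Psi_n(\omega)|\le Ce^{-cn\omega^2}\quad(|\omega|\le\omega_0),\qquad\int_{\omega_0\le|\omega|\le B}|\Psi_n(\omega)|\,\rmd\omega=O(1/n).
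\end{equation}
Write $\Psi_n(\omega)=\Psi_n^0(\omega)\,\bbE e^{\rmi\omega dU}$. Apply the inequality $|\bbE e^{\rmi Y}|^2\le1-\Var Y+\frac43\bbE|Y-\bbE Y|^3$ to each summand $Y=\omega\imath_i+\xi\cdot\be/\sqrt n$. This proves the first bound for $\Psi_n^0$, and hence for $\Psi_n$.

If $d>0$, then $|\Psi_n^0|$ has period $2\pi/d$, while $\bbE e^{\rmi\omega dU}$ vanishes at each nonzero multiple of $2\pi/d$. The $\omega_0$-neighborhood of such a multiple therefore contributes at most $C\int|x|e^{-cnx^2}\rmd x=O(1/n)$. On the rest of the range of integration, which is all of it if $d=0$, the product $|P_1[e^{\rmi\omega\imath_1}]P_2[e^{\rmi\omega\imath_2}]|$ is bounded away from $1$, by the definition of $d$. Characteristic functions converge uniformly on compact sets, so $\Psi_n^0$ is exponentially small there. This proves \eqref{eq:cf}.

Let $\Theta(u):=\sin^2u/u^2+\cos^2u/(u+\pi/2)^2$. Then $\Theta(u)\asymp1/(1+u^2)$, and $\hat\Theta(\omega):=\int\Theta(u)e^{-\rmi\omega u}\rmd u$ is continuous with compact support. For $\zeta\in\bbR$, Fourier inversion gives
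\[
\sqrt{nV}\,\bbE^Q\big[\Theta(K_n)e^{\rmi\zeta K_n+\rmi\xi\cdot T_n^0}\big]
=\frac1{2\pi}\int\hat\Theta\Big(\frac x{\sqrt{nV}}-\zeta\Big)e^{-\rmi xy_n}\Psi_n\Big(\frac x{\sqrt{nV}}\Big)\rmd x .
\]
By \eqref{eq:cov} and Lyapunov's theorem, $\Psi_n(x/\sqrt{nV})\to\exp(-\frac12(x+\gamma\cdot\xi)^2-\frac12\xi^\top\Sigma\xi)$. By \eqref{eq:cf} and dominated convergence, the right side is
\[
\hat\Theta(-\zeta)\,\varphi(y_n)\exp\big(\rmi y_n\gamma\cdot\xi-\tfrac12\xi^\top\Sigma\xi\big)+o(1),
\]
whatever the behavior of $y_n$. Taking $\zeta=0$ and $\xi=0$ proves (a).

Under the hypotheses of (b), L\'evy's continuity theorem shows that the law of $(K_n,T_n)$, weighted by $\sqrt{nV}\Theta(u)$, converges weakly to $\varphi(y)\Theta(u)\,\rmd u$ times the law of $T'$. Integrating the bounded function $F/\Theta$ proves (b).

For (c), take $Q=R$ and $\xi=0$, and put $\kappa_n:=\kappa/(6V^{3/2}\sqrt n)$. For small $\omega_0$ and $|x|\le\omega_0\sqrt{nV}$, the cumulant expansion gives
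\[
\big|\Psi_n(x/\sqrt{nV})-e^{-x^2/2}\big(1+\kappa_n(\rmi x)^3\big)\big|\le Cn^{-1}(x^2+x^6)e^{-x^2/4}.
\]
Esseen's smoothing inequality \cite[Sec.~XVI.3]{feller} bounds the uniform distance between a cdf and an approximant with bounded derivative by $C\int_{-X}^X|\Delta(x)/x|\,\rmd x+C/X$, where $\Delta$ is the difference of their Fourier--Stieltjes transforms. Take $X=B\sqrt{nV}$, use \eqref{eq:cf}, and let $B\to\infty$ after $n\to\infty$. Uniformly in $x$, we obtain
\[
\bbP_2\big\{L+dU<ND_1+nD_2+\sqrt{nV}x\big\}=\Phi(x)+\kappa_n(1-x^2)\varphi(x)+o(n^{-1/2}).
\]
The event $\{K_n<s\}$ corresponds to $x=z+\kappa_n(z^2-1)+o(n^{-1/2})$. At this point the right side is $\varepsilon+o(n^{-1/2})$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:I}}

Let $\ba,\bb,\ba'$ be the count vectors of $X_1^N,Y^n,X_2^N$, and let $\hat R:=(\ba+\bb)/m$. Put
\[
w(\ba):=\sqrt n\prod_x(a_x+1)^{-1/2},\qquad H(\mathbf u,\mathbf v):=\sum_x(\sqrt{u_x}-\sqrt{v_x})^2 .
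\]
Relative entropy dominates squared Hellinger distance. By Stirling's formula, the probability of the count vector $\ba$ therefore satisfies, uniformly in $Q$,
\begin{equation}\label{eq:stir}
Q^N(\ba)\asymp w(\ba)e^{-ND(\ba/N\|Q)}\le w(\ba)e^{-H(\ba,NQ)},
\end{equation}
and similarly for $\bb$ and $\ba'$. We also use the identity
\begin{equation}\label{eq:pyth}
ND(\ba/N\|Q)+nD(\bb/n\|Q)=G_1+mD(\hat R\|Q).
\end{equation}
For fixed $\sigma>0$, uniformly in $\mu\ge0$ and $\mathbf v\ge0$,
\begin{equation}\label{eq:sums}
\sum_{j\ge0}\frac{e^{-\sigma(\sqrt j-\mu)^2}}{\sqrt{j+1}}\le C,\qquad\sum_\ba w(\ba)e^{-\sigma H(\ba,\mathbf v)}\le C.
\end{equation}
For the first bound, group the terms by $\lfloor\sqrt j\rfloor$. For the second, split the sum according to a largest coordinate of $\ba$. That coordinate is determined by the others and absorbs the factor $\sqrt n$.

\emph{Step 1: Reduction to weighted sums.}
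Let $(Q,Q')$ be the generating distributions. All constants below are independent of them. By the triangle inequality for Hellinger distance, $G_2+H(\ba',NQ')\ge2\sigma H(\bb,nQ')$ for some $\sigma\in(0,1]$ depending only on $\alpha$. So by \eqref{eq:stir} and \eqref{eq:sums},
\begin{equation}\label{eq:G2}
\sum_{\ba'}(Q')^N(\ba')\,e^{-G_2/2}\le Ce^{-\sigma H(\bb,nQ')}.
\end{equation}
Define two weights on the \emph{tables} $(\ba,\bb)$:
\begin{align*}
W^{G_1}_\sigma&:=w(\ba)\,w(\bb)\,e^{-\sigma H(\ba+\bb,mQ)},\\
W^{S}_\sigma&:=\sqrt n\prod_{x:\,a_x>0}(a_x+b_x)^{-1/2}\;w(\bb)\,e^{-\sigma H(\ba+\bb,mQ)-\sigma H(\bb,nQ')}.
\end{align*}
Let $Z\in\{G_1,S\}$. On $\{Z\ge t\}$ we have $G_1\ge t$ and $e^{-G_1}\le e^{-t}e^{-(G_1-t)/2}e^{-(G_1-Z)/2}$. Thus \eqref{eq:stir}, \eqref{eq:pyth} and \eqref{eq:G2} give
\begin{equation}\label{eq:red}
\bbP_1\{Z\ge t\}\le Ce^{-t}\sum_{(\ba,\bb):\,G_1\ge t}e^{-(G_1-t)/2}\,W^Z_\sigma(\ba,\bb).
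\end{equation}
Fix $\lambda_1<\lambda_2<\lambda_3<\lambda_{\max}$. The tables with $G_1>n\lambda_2$ contribute an exponentially small amount to the sum.

\emph{Step 2: Total weights.}
Let $\mathcal D:=\{G_1\le n\lambda_3\}$. We claim that
\begin{equation}\label{eq:tot}
\sum_{\mathcal D}W^{G_1}_{\sigma/2}\le Cn^{(k-1)/2},\qquad\sum_{\mathcal D}W^S_{\sigma/2}\le C.
\end{equation}
Since $\lambda_3<\lambda_{\max}$, compactness shows that every table in $\mathcal D$ has a letter with $a_x,b_x\ge cn$. Split the first sum according to this letter. Its two counts are determined by the others and absorb the factor $n$. Each of the other $k-1$ letters contributes at most $C\sqrt n$, by \eqref{eq:sums} and the bound $\sum_{a+b=j}((a+1)(b+1))^{-1/2}\le C$.

In the second sum, fix $\bb$ and eliminate a largest coordinate of $\ba$. Each other letter contributes at most
\[
1+\sum_{j\ge1}j^{-1/2}\exp\Big(-\frac\sigma2\big(\sqrt j-\sqrt{mQ(x)}\big)^2\Big)\le C.
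\]
Summing over $\bb$ with \eqref{eq:sums} completes the proof of \eqref{eq:tot}.

\emph{Step 3: Weight of a unit slab.}
We claim that, for $s\in[n\lambda_0,n\lambda_2]$,
\begin{equation}\label{eq:slab}
\sum_{s\le G_1<s+1}W^Z_\sigma\le\frac C{\sqrt n}\sum_{\mathcal D}W^Z_{\sigma/2}.
\end{equation}
Every pair $(Q_1,Q_2)$ with $0<\GJS<\lambda_{\max}$ has $V>0$. So there are $i$ and letters $x,x'$ in the support of $Q_i$ with $\imath_i(x)>\imath_i(x')$, where $\imath_i$ is computed for this pair. These conditions are open. By compactness, for the types of any table in the slab we can choose $i,x,x'$ such that $Q_i(x)$, $Q_i(x')$ and $\imath_i(x)-\imath_i(x')$ all exceed a fixed $c>0$.

Let $v$ be the move that transfers one count from $x'$ to $x$ in the $i$th row of the table. The derivative of $G_1$ along $v$ is $\imath_i(x)-\imath_i(x')+O(1/n)$, and it changes by $O(n^{-1/2})$ over $\sqrt n$ moves. Hence each of the first $\lfloor\sqrt n\rfloor$ moves increases $G_1$ by at least $c/2$, and the resulting tables lie in $\mathcal D$.

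During these moves, every count that changes is of order $n$. Its square root changes by $O(1)$, so each $H$ in the weights grows to at most $2H+C$. The other factors of the weights change by bounded ratios. Therefore, for a table $p$ in the slab,
\[
W^Z_\sigma(p)\le CW^Z_{\sigma/2}(p+jv),\qquad0\le j\le\sqrt n .
\]
Average this over $j$ and sum over $p$. There are finitely many possible moves, and the slab has width one while each move increases $G_1$ by at least $c/2$. So each table arises as $p+jv$ at most $C$ times, which proves \eqref{eq:slab}.

Splitting the sum in \eqref{eq:red} into unit slabs and using \eqref{eq:tot} and \eqref{eq:slab} proves both upper bounds.

\emph{Step 4: Lower bound for $G_1$.}
By compactness, it suffices to treat sequences with $t/n\to\lambda\in[\lambda_0,\lambda_1]$. By connectedness, some strictly positive pair has $\GJS=\lambda$. Choose a move $v$ for this pair as in Step~3. In a small fixed neighborhood of the pair, each move increases $G_1$ by an amount in $[c,C]$. At least $cn^{2k-3}$ lattice lines parallel to $v$ cross the level $t$ within this neighborhood. It therefore contains at least $cn^{2k-3}$ tables with $t\le G_1\le t+C$.

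Let $Q$ be uniformly distributed on the simplex. By \eqref{eq:stir} and \eqref{eq:pyth}, each of these tables has average probability at least
\[
cn^{-(k-1)}e^{-t}\int e^{-mD(\hat R\|Q)}\rmd Q\ge cn^{-3(k-1)/2}e^{-t}.
\]
The average of $\bbP_1\{G_1\ge t\}$, and hence its supremum, is at least $cn^{(k-3)/2}e^{-t}$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:II}}

Keep the notation of the preceding proof, and put
\[
\Xi:=ND(\ba/N\|P_1)+nD(\bb/n\|P_2)+ND(\ba'/N\|P_2).
\]
Identity \eqref{eq:pyth} with $Q=R$ gives $G_1\le L+\Xi$. Its analogue for $G_2$ with $Q=P_2$ gives $0\le G_2\le\Xi$. Jensen's inequality in the form $D(P\|\hat R)\ge P[\imath_i]-\log\hat R[f_i]$, together with \eqref{eq:evar} for $Q=\hat R$, gives $G_1\ge L-C$.

Let $\mathcal E$ be the event that $a_x\ge NP_1(x)/2$ and $b_x\ge nP_2(x)/2$ for all $x$. Its complement has exponentially small probability. Almost surely $a_x=0$ outside the support of $P_1$, so the last term of \eqref{eq:S} is bounded on $\mathcal E$. Hence $|Z-L|\le C+\Xi$ on $\mathcal E$.

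We claim that, for every $s$,
\begin{equation}\label{eq:anti}
\bbE_2\big[e^{\Xi/2}\one_{\mathcal E}\one\{s\le L\le s+1\}\big]\le C/\sqrt n .
\end{equation}
By \eqref{eq:stir}, each triple of count vectors of positive probability contributes at most
\[
Cw(\ba)w(\bb)w(\ba')\exp\Big(-\tfrac12\big(H(\ba,NP_1)+H(\bb,nP_2)+H(\ba',NP_2)\big)\Big).
\]
Since $V>0$, there are $i$ and letters $x,x'$ in the support of $P_i$ with $\imath_i(x)\ne\imath_i(x')$. Suppose $i=1$; the other case is the same. Once all other counts are fixed, only $O(1)$ values of $(a_x,a_{x'})$ put $L$ in $[s,s+1]$. On $\mathcal E$, their factor $\sqrt n((a_x+1)(a_{x'}+1))^{-1/2}$ is $O(n^{-1/2})$. The sum over the other counts is $O(1)$ by \eqref{eq:sums}. This proves \eqref{eq:anti}.

If $\mathcal E$ occurs and the two indicators in the lemma differ, then $|L-t|\le C+\Xi$. Split this event according to $j=\lfloor|L-t|\rfloor$. By \eqref{eq:anti}, its probability is at most $C\sum_{j\ge0}e^{-j/2}n^{-1/2}$. All constants are locally uniform among pairs of distinct, strictly positive distributions. \hfill$\square$

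\end{document}
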